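\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{intro-thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Expl}[Lem]{Example}
\newcommand\ot{\otimes}
\newcommand\bt{\boxtimes}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\N{\mathcal N}
\newcommand\PP{\mathcal P}
\newcommand\Q{\mathcal Q}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\ZZ{\mathcal Z}
\newcommand\Z{\mathbb Z}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\Vect{Vec}
\DeclareMathOperator\Rep{Rep}
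\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\id{id}

\begin{document}
\title[Deligne factorizations]{On Deligne factorizations of finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Krull-Remak-Schmidt and cancellation theorems for Deligne products of finite tensor categories, assuming neither semisimplicity nor a braiding. In any characteristic, factorization is unique up to twisting by $3$-cocycles. It is unique without twisting for categories with a fiber functor, and hence for finite dimensional Hopf algebras up to gauge equivalence. In characteristic zero we show that, apart from an obstruction at the prime $2$, the known counterexamples coming from quadratic forms are the only ones: all other prime factors are unique up to equivalence, and the Deligne product is cancellative. The last two statements also hold for braided categories, in particular for modular ones.
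\end{abstract}
\maketitle

\section*{Introduction}

Keilberg and Schauenburg \cite{KS} proved that a finite dimensional Hopf algebra has a unique factorization into tensor indecomposable Hopf algebras; a semisimple case had been treated by Burciu \cite{Bu}. They also pointed out that the theorem does not carry over to tensor categories, or even to fusion categories, because of an example of M\"uger \cite[Section 4.2]{M1}. The example is the double of a cyclic group of odd prime power order, and it comes down to the fact that a quadratic form can be diagonalized in inequivalent ways. In this paper we determine how far this failure extends.

We work with finite tensor categories over an algebraically closed field. Call $\C\neq\Vect$ \emph{prime} if it is not a Deligne product of two nontrivial categories. If $\C$ is graded by a finite group (in positive characteristic, a finite group scheme), its associator can be multiplied by a $3$-cocycle on that group. We call the result a \emph{twist} of $\C$, and we call $\C$ \emph{strongly prime} if all its twists are prime. Our first result is Theorem \ref{thm:twist}.

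\begin{intro-thm}
Every finite tensor category has a twist that is a Deligne product of strongly prime categories, and these are unique up to order and twisting. If the category has a fiber functor, its prime factors are unique up to order and tensor equivalence.
\end{intro-thm}

The main result removes the twists. Call $\Q$ \emph{quadratic} if its Drinfeld center is a pointed fusion category. In characteristic zero these are the categories $\Vect_G^\omega$ with $G$ abelian and $\omega$ a quadratic expression in the characters of $G$. The invertible objects of $\C$ that lift to the center form an abelian group. Call $\C$ \emph{$2$-trivial} if the associator is trivial on the Sylow $2$-subgroup of that group. This holds, for instance, if $\C$ has an odd number of invertible objects, or has a fiber functor, or is a Tambara-Yamagami category. It is inherited by products and by factors. The following is Theorem \ref{thm:main}.

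\begin{intro-thm}
In characteristic zero, a $2$-trivial finite tensor category can be written as
\[\C\simeq\Q\bt\PP_1\bt\dots\bt\PP_n\]
with $\Q$ quadratic and the $\PP_i$ prime and not quadratic. Both $\Q$ and, up to order, the $\PP_i$ are unique up to tensor equivalence. For $2$-trivial categories, $\C\bt\E\simeq\D\bt\E$ implies $\C\simeq\D$.
\end{intro-thm}

The same holds for braided categories and braided equivalences. There ``quadratic'' means pointed, and ``$2$-trivial'' means that the invertible objects of $2$-power order have trivial self-braiding. Thus a modular category with an odd number of invertible objects determines its non-pointed prime factors, as well as the product of the pointed ones. Example \ref{ex:two} shows that a hypothesis at the prime $2$ is needed. We do not claim that ours is the weakest possible, and we do not prove the second theorem in positive characteristic.

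The earlier uniqueness results known to us concern nondegenerate braided fusion categories. Their prime factors without nontrivial invertible objects occur in every prime factorization; see \cite{M1}, \cite[Proposition 2.2]{DMNO} and \cite[Section 5]{M2}. A combinatorial analog is the decomposition theory of commutative association schemes \cite{FT}. Etingof, Nikshych and Ostrik \cite{ENO} recently studied the complementary question of when a factorization of the Grothendieck ring comes from a Deligne product.

The proof in \cite{KS} composes inclusions with projections, but there is in general no tensor functor $\A\bt\B\to\A$. In Section \ref{sec:proj} we replace it by a map between lattices of subcategories, in the spirit of Ore \cite{Or}. The dimension formula needed for this is of the kind considered in \cite{Ge,BG}; our proof adapts the projectivity argument of Etingof and Ostrik \cite{EO}. Section \ref{sec:compl} shows that complements of a factor are graphs of gradings, which is how twists arise. Fitting's lemma follows in Section \ref{sec:fitting}, and the first theorem in Section \ref{sec:twist}. In Section \ref{sec:center} we use the center to show that Fitting's lemma produces true Deligne products.

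The second theorem is proved in Section \ref{sec:main}. The point is to construct, for two nearby factorizations, a third one halfway between them. With respect to it the two are mirror images, and therefore equivalent. This is modeled on the geometry of two subspaces \cite{Ha}, and the functors that we use resemble simple current autoequivalences \cite{EM}. Section \ref{sec:appl} contains the applications to Hopf algebras and their doubles.

\section{Preliminaries and notation}

The field $k$ is algebraically closed. A \emph{category} is a finite tensor category over $k$ in the sense of \cite{EGNO}. A \emph{subcategory} is a full subcategory containing $\one$ and closed under direct sums, subquotients, tensor products and duals. If $\C$ is the category of modules over a finite dimensional algebra $R$, every subcategory is the category of modules over a quotient of $R$. Hence the subcategories form a lattice with both chain conditions. We write $\vee$ for its join.

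We write $d(X)$ and $|\C|$ for Frobenius-Perron dimensions. The \emph{Green ring} of $\C$ is the real vector space on the isomorphism classes of indecomposable objects, with the product induced by $\ot$. It contains the regular element $R_\C=\sum_Ld(L)P(L)$, where $L$ runs through the simple objects and $P(L)$ is the projective cover. By definition $|\C|=d(R_\C)$. We use the following facts from \cite[Sections 4.2, 6.1, 6.3, 7.13 and 7.16]{EGNO}.
\begin{enumerate}
\item[(F1)] Projective and injective objects coincide, and they form a tensor ideal stable under duals. We have $XR_\C=R_\C X=d(X)R_\C$ and $\dim\Hom(R_\C,X)=d(X)$.
\item[(F2)] If $\D\subsetneq\C$, then $|\D|<|\C|$. Also $|\A\bt\B|=|\A||\B|$.
\item[(F3)] For a tensor functor $F$ on $\C$, the subquotients of the objects $FX$ form a subcategory $F\C$ of the target. The functor $F$ maps a projective generator of $\C$ to a projective generator of $F\C$.
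\item[(F4)] The forgetful functor $F$ on the Drinfeld center satisfies $FZ(\C)=\C$, and $|Z(\C)|=|\C|^2$.
\end{enumerate}

Two subcategories $\A,\B\subset\C$ \emph{commute} if there is a natural isomorphism $X\ot Y\cong Y\ot X$, for $X\in\A$ and $Y\in\B$, satisfying the two hexagon axioms. It makes $\ot\colon\A\bt\B\to\C$ a tensor functor with image $\A\vee\B$.

\begin{Lem}\label{lem:internal}
If $\A$ and $\B$ commute and $\A\cap\B=\Vect$, then $\A\bt\B\to\A\vee\B$ is an equivalence.
\end{Lem}
\begin{proof}
The image of a morphism from $M\in\A$ to $N\in\B$ lies in $\Vect$, so $\Hom(M,N)=\Hom(M,\one)\ot\Hom(\one,N)$. By duality the functor is fully faithful on the objects $X\bt Y$. One of these is a projective generator, and (F3) applies.
\end{proof}

If moreover $\A\vee\B=\C$, we write $\C=\A\bt\B$ and speak of a \emph{decomposition} of $\C$.

A \emph{grading} of $\C$ by a finite group scheme $G$ is an algebra map $\zeta\colon\mathcal O(G)\to\End(\id_\C)$ such that $\zeta(h)_\one=\varepsilon(h)$ and $\zeta(h)_{X\ot Y}=\zeta(h_{(1)})_X\ot\zeta(h_{(2)})_Y$. For a finite group this is the usual decomposition $\C=\bigoplus_g\C_g$, not necessarily faithful. Given a normalized $3$-cocycle $\omega\in\mathcal O(G^3)^\times$, the \emph{twist} $\C^\omega$ is obtained by composing the associator with $\zeta^{\ot3}(\omega)$. It has the same objects, tensor products and dual objects as $\C$. Hence it has the same subcategories, dimensions and gradings.

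We write $\C\sim\D$ if $\D$ is equivalent to a twist of $\C$. Since $\End(\id_\C)$ is commutative, two gradings combine to a grading by the product group. Thus $\sim$ is an equivalence relation, and it is compatible with $\bt$.

\section{Projections}\label{sec:proj}

Let $\C=\A\bt\B$. For a subcategory $\D\subset\C$ we define its \emph{projection}
\[p_\A\D=(\D\vee\B)\cap\A .\]
The notation suppresses the dependence on $\B$. Let $L_j$ be the simple objects of $\B$, with dimensions $d_j$ and projective covers $Q_j$. Consider the exact functors $\pi_j=\id\bt\Hom(Q_j,-)\colon\C\to\A$.

\begin{Lem}\label{lem:central}
For $X\in\C$ we have, in the Green ring of $\C$,
\[XR_\B=R_\B X=\sum_{i,j}d_id_j\,\bigl(\pi_jX\bt Q_i\bigr).\]
\end{Lem}
\begin{proof}
Write $\B$ as the category of modules over an algebra $S$. The exact endofunctor $-\ot Q_l$ of $\B$ is given by an $S$-bimodule $M$ that is projective on the right. Every simple bimodule has the form $\Hom_k(L_j,L_i)$, and
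\[\Ext^1_{S\ot S^{\mathrm{op}}}(M,\Hom_k(L_j,L_i))=\Ext^1_\B(L_j\ot Q_l,L_i)=0.\]
So $M$ is a projective bimodule. This means that $-\ot Q_l$ is a direct sum of functors $\Hom(Q_j,-)\ot_kQ_i$, say with multiplicities $m_{ij}^l$. Evaluation at $L_j$ shows that $m_{ij}^l$ is the multiplicity of $Q_i$ in $L_j\ot Q_l$. Hence $\sum_ld_lm^l_{ij}=d_id_j$ by (F1). Taking the Deligne product with $\id_\A$ gives the formula for $XR_\B$. The other side is the same.
\end{proof}

\begin{Prop}\label{prop:dim}
Let $\C=\A\bt\B$, and let $\D\subset\C$ be a subcategory.
\begin{enumerate}
\item $\D\vee\B=p_\A\D\bt\B$, and $p_\A\D$ consists of the subquotients of direct sums of the objects $\pi_jX$ with $X\in\D$. In particular $p_\A$ preserves joins.
\item $|\D|=|p_\A\D|\,|\D\cap\B|$.
\item $p_\A(\D\cap(\A_1\bt\B))=p_\A\D\cap\A_1$ for every subcategory $\A_1\subset\A$.
\end{enumerate}
\end{Prop}
\begin{proof}
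Let $P$ and $Q$ be projective generators of $\D$ and $\B$. Let $\E$ consist of the subquotients of direct sums of copies of $P\ot Q$. By Lemma \ref{lem:central}, the objects $P\ot Q$ and $\bigoplus_j\pi_jP\bt Q$ have the same indecomposable summands. So $\E=\A_0\bt\B$, where $\A_0$ is the abelian category described in (1). Now $\E$ contains $\one$ and is stable under left multiplication by $\D$ and by $\B$. It is therefore closed under tensor products and duals, and equals $\D\vee\B$. This proves (1).

A projective object of $\E$ is injective, and is a subquotient of some $(P\ot Q)^n$. It is therefore a direct summand of $(P\ot Q)^n$. Put $\rho=R_\D R_\B$. Since $R_\B$ is central, $\rho^2=d(\rho)\rho$. Write $\rho=\rho'+\rho''$, where $\rho'\ne0$ collects the terms that are projective in $\E$. All coefficients are nonnegative and the projective objects form an ideal. So comparing the non-projective parts of $d(\rho)\rho$ and $\rho^2$ gives $d(\rho)d(\rho'')\le d(\rho'')^2$. As $d(\rho'')<d(\rho)$, we get $\rho''=0$. Thus $P\ot Q$ is a projective generator of $\E$.

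It follows that $m(L)=\dim\Hom(\rho,L)$ is additive on exact sequences in $\E$. By (F1), $m(X\ot L)=d(X)m(L)$ for $X\in\D$ and for $X\in\B$, hence for $X=P\ot Q$. Multiplication by $P\ot Q$ on the Grothendieck group of $\E$ has a matrix with positive entries. So $m=m(\one)d$ by the Perron-Frobenius theorem. This says that $\rho=m(\one)R_\E$, and so $|\D||\B|=m(\one)|\E|$.

To compute $m(\one)=\dim\Hom(R_\D,R_\B^*)$, put $\N=\D\cap\B$. We have $R_\B^*=\sum_jd_jI_j$, where $I_j$ is the injective hull of $L_j$ in $\B$. Any morphism from an object of $\D$ to $I_j$ lands in the largest subobject of $I_j$ that lies in $\N$. This subobject is the injective hull of $L_j$ in $\N$ if $L_j\in\N$, and is zero otherwise. Hence $m(\one)=\dim\Hom(R_\D,R_\N^*)=|\N|$, which proves (2).

For (3) we may assume $\A_1\subset p_\A\D$. For $X\in\E$ let $qX$ be the largest quotient of $X$ in $\A_1\bt\B$. As $q$ is left adjoint to the inclusion, $q(P\ot Q)\cong qP\ot Q$, and this object is a generator of $\A_1\bt\B$. Since $qP\in\D\cap(\A_1\bt\B)$, the claim follows from (1).
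\end{proof}

The map $p_\A$ depends only on the lattice of subcategories. So we can compose projections that belong to different decompositions, even to decompositions of different twists of $\C$.

\begin{Cor}\label{cor:ker}
For every composite $h$ of projections there is a subcategory $\Ker h$ such that
\[|\D|=|h\D|\,|\D\cap\Ker h|\qquad\text{for all }\D.\]
In particular $h\D=\Vect$ if and only if $\D\subset\Ker h$.
\end{Cor}
\begin{proof}
Put $\Ker p_\A=\B$ and, inductively, $\Ker(h'p_\A)=(\A\cap\Ker h')\bt\B$. Proposition \ref{prop:dim} gives
\[|\D\cap\Ker(h'p_\A)|=|p_\A\D\cap\Ker h'|\,|\D\cap\B|=\frac{|p_\A\D|}{|h'p_\A\D|}\cdot\frac{|\D|}{|p_\A\D|}.\qedhere\]
\end{proof}

\section{Complements}\label{sec:compl}

Let $\C=\A\bt\B$. A subcategory $\D$ is a \emph{complement} of $\B$ if
\[\D\cap\B=\Vect,\qquad\D\vee\B=\C,\qquad|\D|=|\A|.\]
By Proposition \ref{prop:dim} any two of these conditions imply the third. We do not require $\D$ to commute with $\B$.

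Suppose that $\A$ is graded by a group $G$ of invertible objects $L_g$ of $\B$. Then the objects $\bigoplus_gX_g\bt L_g$ with $X_g\in\A_g$ form a complement of $\B$, which we call the \emph{graph} of the grading.

\begin{Prop}\label{prop:graph}
Let $\D$ be a complement of $\B$ in $\A\bt\B$.
\begin{enumerate}
\item $\D\sim\A$.
\item If $\B$ has a fiber functor $\Phi$, then $\id\bt\Phi\colon\D\to\A$ is a tensor equivalence.
\item In characteristic zero, $p_\B\D$ is a pointed fusion category, and $\D$ is the graph of a grading of $\A$ by invertible objects of $\B$.
\end{enumerate}
\end{Prop}
\begin{proof}
We may replace $\B$ by $p_\B\D$. If $X\bt Y$ and $X\bt Y'$ are simple objects of $\D$, then $\one\bt(Y\ot Y'^*)$ lies in $\D\cap\B=\Vect$. So $Y$ is invertible, and $Y\cong Y'$. Thus all simple objects of $\B$ are invertible. Since $p_\A\D=\A$, the assignment $X\bt Y\mapsto X$ is a bijection between the simple objects of $\D$ and those of $\A$. It preserves dimensions.

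Write $\A$ and $\B$ as module categories over basic algebras $R$ and $S$. Then $\D$ is the module category of a quotient $T$ of $R\ot S$. By Proposition \ref{prop:dim}(1), both $R$ and $S$ embed in $T$. Let $(e_X)$ be a complete system of primitive orthogonal idempotents of $R$, indexed by the simple objects of $\A$. By the previous paragraph it is such a system for $T$ as well. We have
\[|\A|=\sum_{X,X'}d(X)d(X')\dim e_XRe_{X'},\qquad|\D|=\sum_{X,X'}d(X)d(X')\dim e_XTe_{X'}.\]
Hence $R=T$, and we obtain an embedding $\zeta$ of $S$ in the center of $R$.

The forgetful functor of $\B$ takes $Y$ to a space of dimension $d(Y)$. So it is a quasi-fiber functor, and makes $S$ a quasi-Hopf algebra \cite[Proposition 6.1.14]{EGNO}. Since $S$ is commutative, it is the Hopf algebra $\mathcal O(G)$ of a finite group scheme, and its associator is a $3$-cocycle $\omega$.

An object of $\A\bt\B$ is an object of $\A$ with an action of $S$, and it lies in $\D$ if and only if $S$ acts through $\zeta$. That $\D$ contains $\one$ and is closed under tensor products says that $\zeta$ is a grading. Forgetting the action identifies $\D$ with $\A^\omega$, which proves (1). A fiber functor also takes $Y$ to a space of dimension $d(Y)$. Being exact, it is isomorphic to the forgetful functor, and (2) follows. In characteristic zero $G$ is reduced, which gives (3).
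\end{proof}

\section{Fitting's lemma}\label{sec:fitting}

Let $\A\bt\B$ and $\A'\bt\B'$ be decompositions of two twists of one category. On the subcategories of $\A$ consider the maps
\[f=p_\A p_{\A'},\qquad g=p_\A p_{\B'}.\]
We call $f$ \emph{surjective} if $f\A=\A$, and \emph{nilpotent} if $f^n\A=\Vect$ for some $n$.

\begin{Prop}[Fitting's lemma]\label{prop:fitting}
Choose $n\geq1$ with $f^n\A=f^{n+1}\A$, and put $\A_1=f^n\A$ and $\A_0=\A\cap\Ker f^n$.
\begin{enumerate}
\item $\A_0\cap\A_1=\Vect$, $\A_0\vee\A_1=\A$ and $|\A_0||\A_1|=|\A|$.
\item $f\A_1=\A_1$ and $g\A_0=\A_0$. In particular, if $f$ is nilpotent, then $g$ is surjective.
\item $p_{\A'}\A_1\bt p_{\B'}\A_0$ is a complement of $\B$.
\end{enumerate}
\end{Prop}
\begin{proof}
We have $f\A_1=\A_1$ by the choice of $n$. Part (1) follows from Corollary \ref{cor:ker} for $h=f^n$, applied to $\A_1$, to $\A$ and to $\A_0\vee\A_1$.

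For any $\D\subset\A$ we have $\D\subset p_{\A'}\D\bt p_{\B'}\D$, and so $\D\subset f\D\vee g\D$. Next put $\E=\D\vee p_{\A'}\D$. Then $\E\cap\A'=p_{\A'}\E$, so $|\E|=|p_{\A'}\E||p_{\B'}\E|$. Hence $\E=p_{\A'}\E\bt p_{\B'}\E$, and $\E$ contains $p_{\B'}\D$. Applying $p_\A$ gives $g\D\subset\D\vee f\D$.

Since $f\A_0\subset\A_0$, the last inclusion shows that $g\A_0\subset\A_0$. For $\D=\A_0\cap\Ker g$ the first inclusion gives $\D\subset f\D\subset\dots\subset f^n\D=\Vect$. Hence $|g\A_0|=|\A_0|$, which proves (2).

The subcategory in (3) has dimension at most $|\A_1||\A_0|=|\A|$. Its projection to $\A$ is $f\A_1\vee g\A_0=\A$. So it is a complement of $\B$.
\end{proof}

\section{Krull-Remak-Schmidt up to twist}\label{sec:tw}\label{sec:twist}

\begin{Lem}\label{lem:euclid}
Let $\A$ be strongly prime, and suppose that $\A\bt\B\sim\A'\bt\B'$. After possibly interchanging $\A'$ and $\B'$, there is a category $\N$ with
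\[\A'\sim\A\bt\N,\qquad\B\sim\N\bt\B'.\]
If $\A$ is prime and $\A\bt\B\simeq\A'\bt\B'$ has a fiber functor, the same holds with $\simeq$ in place of $\sim$.
\end{Lem}
\begin{proof}
We identify the underlying abelian categories of the two sides. By Propositions \ref{prop:fitting} and \ref{prop:graph}, $\A\sim p_{\A'}\A_1\bt p_{\B'}\A_0$. One of these two factors must be trivial, so $f$ or $g$ is surjective. We may assume that $f$ is.

Then $p_\A\A'=\A$, so $\N=\A'\cap\B$ satisfies $|\A'|=|\A||\N|$. The subcategory $p_{\A'}\A\vee\N$ of $\A'$ projects onto $\A$ and meets $\B$ in $\N$. It therefore has dimension $|\A'|$ and equals $\A'$. Consequently $\A\vee\N\vee\B'$ is the whole category. By dimensions, $\A\bt\N$ is a complement of $\B'$, and $\N\bt\B'$ is a complement of $\A$. Proposition \ref{prop:graph}(1) gives the first claim.

For the second claim, note that every subcategory has a fiber functor, and use Proposition \ref{prop:graph}(2) throughout.
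\end{proof}

\begin{Thm}\label{thm:twist}
Let $\C$ be a finite tensor category.
\begin{enumerate}
\item There are strongly prime categories $\PP_i$ with $\C\sim\PP_1\bt\dots\bt\PP_n$. They are unique up to order and $\sim$.
\item If $\C$ has a fiber functor, there are prime categories $\PP_i$ with $\C\simeq\PP_1\bt\dots\bt\PP_n$. They are unique up to order and tensor equivalence.
\end{enumerate}
\end{Thm}
\begin{proof}
Existence follows by induction on the dimension of the basic algebra of $\C$. For uniqueness in (1), suppose that $\PP_1\bt\B\sim\PP_1'\bt\dots\bt\PP'_m$. Applying Lemma \ref{lem:euclid} repeatedly, we find $j$ and $\N$ such that $\PP_j'\sim\PP_1\bt\N$, and such that $\B$ is a twist of the product of $\N$ with the $\PP'_i$ for $i\ne j$. Then $\N=\Vect$, and we conclude by induction on $n$. The proof of (2) is the same.
\end{proof}

\section{Decompositions of the center}\label{sec:center}

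In this section and the next we treat two cases together.
\begin{itemize}
\item In the \emph{plain case}, $\ZZ=Z(\C)$ and $F\colon\ZZ\to\C$ is the forgetful functor.
\item In the \emph{braided case}, $\C$ is braided, $\ZZ=\C$ and $F=\id$. All equivalences, fiber functors and decompositions are then understood to be braided, and ``prime'' refers to such decompositions.
\end{itemize}
In both cases a decomposition $\C=\A\bt\B$ gives a decomposition $\ZZ=\ZZ_\A\bt\ZZ_\B$ into mutually centralizing subcategories, with $F\ZZ_\A=\A$ and $F\ZZ_\B=\B$. In the plain case these are $Z(\A)$ and $Z(\B)$, by Lemma \ref{lem:internal} and (F4). We write $\tilde p_\A$ for the projection to $\ZZ_\A$. Since $F$ preserves joins, $F\tilde p_\A=p_\A F$.

\begin{Lem}\label{lem:descent}
Let $\X,\Y\subset\ZZ$ centralize each other. Then $F\X$ and $F\Y$ commute, and in the braided case they centralize each other. If $\X\vee\Y=\ZZ$ and $F\X=\Vect$, then $\X=\Vect$.
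\end{Lem}
\begin{proof}
Only the plain case needs proof. For $x\in\X$ let $c_x(Y)\colon Fx\ot Y\to Y\ot Fx$ be the half-braiding. For $y\in\Y$ we have $c_x(Fy)=c_y(Fx)^{-1}$. So $c_x(Fy)$ is natural with respect to all morphisms $Fx\to Fx'$ of $\C$. By exactness the same is true of $c_x(Y)$ for every $Y\in F\Y$.

By (F3), every $X\in F\X$ is the cokernel of a morphism $Fx_1\to Fx_0$. Hence we obtain an isomorphism $X\ot Y\to Y\ot X$ compatible with $Fx_0\to X$. It is compatible with any other morphism $Fx\to X$, as one sees by covering the fiber product $Fx\times_XFx_0$ by an object $Fx'$. Naturality and the hexagon axioms follow.

If $F\X=\Vect$, then $c_x(Y)$ is the trivial half-braiding for all $Y\in F\Y$. If also $\X\vee\Y=\ZZ$, then $F\Y=\C$, so $x$ is a trivial object of $\ZZ$.
\end{proof}

Now let $\C=\A\bt\B=\A'\bt\B'$. Put $\tilde f=\tilde p_\A\tilde p_{\A'}$ and $\tilde g=\tilde p_\A\tilde p_{\B'}$.

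\begin{Prop}\label{prop:fitting2}
Let $\X_0,\X_1\subset\ZZ_\A$ be the subcategories that Proposition \ref{prop:fitting} assigns to $\tilde f$, for large $n$. They centralize each other, and
\[\ZZ_\A=\X_0\bt\X_1,\qquad\A=F\X_0\bt F\X_1.\]
If $\A$ is prime, then $\tilde f$ is either nilpotent or surjective.
\end{Prop}
\begin{proof}
A subcategory $\X$ centralizes $\tilde p_\A\Y$ if and only if $\X\vee\ZZ_\B$ does, that is, if and only if $\tilde p_\A\X$ does. This condition is symmetric in $\X$ and $\Y$, and the same holds for $\tilde p_{\A'}$. So for $\X,\Y\subset\ZZ_\A$, the subcategory $\X$ centralizes $\tilde f\Y$ if and only if $\tilde f\X$ centralizes $\Y$. Since $\tilde f^n\X_0=\Vect$, it follows that $\X_0$ centralizes $\tilde f^n\ZZ_\A=\X_1$.

From $F\tilde f=fF$ we get $F\X_1=\A_1$ and $F\X_0\subset\A_0$. So $F\X_0$ and $F\X_1$ intersect trivially, and they generate $\A$. All claims now follow from Lemmas \ref{lem:internal} and \ref{lem:descent}.
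\end{proof}

\section{Krull-Remak-Schmidt in characteristic zero}\label{sec:main}

From now on $k$ has characteristic zero. Let $I$ be the abelian group of invertible objects of $\ZZ$. Let $G(\C)=F(I)$ be its image in the group of invertible objects of $\C$. We write both groups additively.

\begin{Def}
The category $\C$ is \emph{quadratic} if $\ZZ$ is a pointed fusion category. It is \emph{$2$-trivial} if the pointed subcategory spanned by the Sylow $2$-subgroup of $G(\C)$ has a fiber functor.
\end{Def}

A product has either property if and only if both factors do. We use the known classification of quadratic categories. In the braided case they correspond to finite abelian groups $G$ with a quadratic form \cite[Section 8.4]{EGNO}. In the plain case they are the $\Vect_G^\omega$ with $G$ abelian and $\omega$ in the subgroup
\[\Sym^2\widehat G\subset H^4(G,\Z)\cong H^3(G,k^\times)\]
generated by products of classes in $H^2(G,\Z)\cong\widehat G$. This follows from \cite[Section 3]{GMN} and the K\"unneth formula. In both cases the class is invariant under $g\mapsto-g$. Thus:
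\begin{equation}\label{eq:inv}
\text{a quadratic category has an autoequivalence inducing }g\mapsto-g.
\end{equation}
The subcategory spanned by any subgroup $G\subset G(\C)$ is quadratic. Indeed, in the plain case each of its simple objects lifts to its center in $|G|$ ways, and (F4) applies.

The next proposition is the main step.

\begin{Prop}\label{prop:close}
Let $\C=\A\bt\B$ be $2$-trivial. Let $\ZZ=\X\bt\Y$ be a decomposition into mutually centralizing subcategories such that $\C=F\X\bt F\Y$. Assume that $\X$ is a complement of $\ZZ_\B$, that $\Y$ is a complement of $\ZZ_\A$, and that $\tilde p_\A p_\Y$ is nilpotent on $\ZZ_\A$. Then $F\X\simeq\A$ and $F\Y\simeq\B$.
\end{Prop}
\begin{proof}
\emph{Step 1: the gradings.} Write $I=I_\A\oplus I_\B$. By Proposition \ref{prop:graph}(3), $\X$ is the graph of a grading of $\ZZ_\A$ by $I_\B$, and $\Y$ is the graph of a grading of $\ZZ_\B$ by $I_\A$. Together these give a grading of $\ZZ$ by $I$. Let $\sigma Y\in I$ be the degree of a homogeneous object $Y$. On invertible objects $\sigma$ is an endomorphism $s$ of $I$, with $sI_\A\subset I_\B$ and $sI_\B\subset I_\A$.

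We have $F\X\vee\B=\C=F\Y\vee\A$ and $|F\X||F\Y|=|\A||\B|$. So $F\X$ and $F\Y$ are complements of $\B$ and $\A$, and they too are graphs. For homogeneous $Y\in\ZZ_\A$ the object $FY\bt F\sigma Y$ lies in $F\X$, so $FY$ is homogeneous of degree $F\sigma Y$. The same holds for $\ZZ_\B$. We obtain a grading $\bar\sigma$ of $\C$ by $G(\C)$ with $\bar\sigma F=F\sigma$. In particular $s$ induces an endomorphism $\bar s$ of $G(\C)$.

For $z\in I$ and indecomposable $Y\in\ZZ$, the double braiding of $z$ with $Y$ is an element of finite order in the local algebra $\End(Y)$. It is therefore a scalar $\langle z,Y\rangle$. This scalar is multiplicative in $z$, and the pairing is symmetric on $I\times I$. Let each of $Y,Y'$ be an indecomposable object of $\ZZ_\A$ or of $\ZZ_\B$. Then
\begin{equation}\label{eq:skew}
\langle\sigma Y,Y'\rangle\,\langle\sigma Y',Y\rangle=1 .
\end{equation}
Indeed, if they lie in the same factor, both terms are $1$. Otherwise the equation says that $Y\ot\sigma Y$ centralizes $Y'\ot\sigma Y'$.

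\emph{Step 2: $s$ is nilpotent.} The groups of invertible objects of $\X$ and $\Y$ are $(1+s)I_\A$ and $(1+s)I_\B$. They generate $I$, so $1+s$ is bijective. Let $e$ be the projection of $I$ to $I_\A$. Then $es=s(1-e)$, so $1-s=(1-2e)(1+s)(1-2e)$ is bijective as well. On invertible objects of $\ZZ_\A$, the map $\tilde p_\A p_\Y$ induces the endomorphism
\[e(1+s)(1-e)(1+s)^{-1}e=-s^2(1-s^2)^{-1}e.\]
This is nilpotent by assumption. So $s^2e$ is nilpotent, and therefore so is $s$. In particular the hypotheses are symmetric in $\A$ and $\B$ as far as we shall use them, and it suffices to treat $F\X$.

\emph{Step 3: removing the prime $2$.} Let $\Gamma$ be the graph of the odd-order component of the grading $\bar\sigma$ of $\A$. Let $\PP$ be the subcategory spanned by the Sylow $2$-subgroup of $G(\B)$. Then $F\X$ is a complement of $\PP$ in $\Gamma\bt\PP$. The fiber functor of $\PP$ gives $F\X\simeq\Gamma$ by Proposition \ref{prop:graph}(2), and in the braided case this equivalence is braided.

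It remains to show that $\Gamma\simeq\A$. We replace $\sigma,\bar\sigma,s,\bar s$ by their components of odd order. The relation $\bar\sigma F=F\sigma$, equation \eqref{eq:skew} and the nilpotency of $s$ all persist.

\emph{Step 4: moving subcategories.} For a power series $\varphi=1+xh(x)$ with coefficients in $\Z[\frac12]$, define additive functors on $\ZZ$ and $\C$ by putting, on homogeneous objects,
\[T_\varphi Y=Y\ot h(s)\sigma Y,\qquad\bar T_\varphi X=X\ot h(\bar s)\bar\sigma X.\]
Then $FT_\varphi\cong\bar T_\varphi F$. Since $\sigma T_\varphi Y=\varphi(s)\sigma Y$, we have $T_\psi T_\varphi\cong T_{\psi\varphi}$, and likewise for $\bar T$. So these functors are autoequivalences of abelian categories. They preserve tensor products and duals of objects up to isomorphism. They need not be tensor functors, but they do induce automorphisms of the lattices of subcategories. We have $\Gamma=\bar T_{1+x}\A$. If $\varphi$ is an even series, then $\bar T_\varphi\A=\A$, because $h(\bar s)$ maps $G(\B)$ to $G(\A)$.

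Let $t\in x\Z[\frac12][[x^2]]$ be the solution of $2t=x(1+t^2)$, and write $t=xh(x)$, with $h$ even. Put
\[\A^\circ=\bar T_{1+t}\A,\qquad\B^\circ=\bar T_{1+t}\B.\]
We claim that $\C=\A^\circ\bt\B^\circ$. These subcategories intersect trivially and generate $\C$. By Lemma \ref{lem:descent} it is enough to show that $T_{1+t}\ZZ_\A$ centralizes $T_{1+t}\ZZ_\B$. This amounts to
\[\langle h(s)\sigma Y,Y'\rangle\,\langle h(s)\sigma Y',Y\rangle=1\]
for indecomposable $Y\in\ZZ_\A$ and $Y'\in\ZZ_\B$. We may assume $h=x^{2m}$. For $m=0$ this is \eqref{eq:skew}. For $m>0$, equation \eqref{eq:skew} turns the left side into the inverse of
\[\langle\sigma Y',s^{2m-1}\sigma Y\rangle\,\langle\sigma Y,s^{2m-1}\sigma Y'\rangle.\]
This equals $1$: by \eqref{eq:skew} the endomorphism $s$ of $I$ is skew, and hence so are its odd powers. The claim is proved.

\emph{Step 5: the reflection.} We have $(1+t)^2=(1+x)(1+t^2)$, and the series $1+t^2$ and $1-t^2$ are even. Hence
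\[\bar T_{1+t}\A^\circ=\Gamma,\qquad\bar T_{1-t}\A^\circ=\A.\]
Consider the grading $\delta=h(\bar s)\bar\sigma$ of $\A^\circ$. It takes values in the group $G=(1+t(\bar s))G(\B)$, whose elements are objects of $\B^\circ$. So in $\A^\circ\bt\B^\circ$ the subcategories $\Gamma$ and $\A$ are the graphs of $\delta$ and $-\delta$. The subcategory $\Q\subset\B^\circ$ spanned by $G$ is quadratic. Let $\iota$ be an autoequivalence of $\Q$ as in \eqref{eq:inv}. Then the autoequivalence $\id\bt\iota$ of $\A^\circ\bt\Q$ maps $\Gamma$ onto $\A$.
\end{proof}

\begin{Prop}\label{prop:euclid}
Let $\C=\A\bt\B=\A'\bt\B'$ be $2$-trivial, with $\A$ prime and not quadratic. After possibly interchanging $\A'$ and $\B'$, there is a category $\N$ with
\[\A'\simeq\A\bt\N,\qquad\B\simeq\N\bt\B'.\]
\end{Prop}
\begin{proof}
By Proposition \ref{prop:fitting2}, each of $\tilde f$ and $\tilde g$ is nilpotent or surjective. By Proposition \ref{prop:fitting}(2), they are not both nilpotent.

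Suppose that both are surjective. Then $\ZZ_\A$ meets $\ZZ_{\B'}$ and $\ZZ_{\A'}$ trivially. So $\ZZ_\A$ is a complement of $\ZZ_{\B'}$ in $\tilde p_{\A'}\ZZ_\A\bt\ZZ_{\B'}$. By Proposition \ref{prop:graph}(3), $\tilde p_{\B'}\ZZ_\A$ is a pointed fusion category. By symmetry so is $\tilde p_{\A'}\ZZ_\A$. Their product contains $\ZZ_\A$, so $\A$ is quadratic, a contradiction.

We may thus assume that $\tilde f$ is surjective and $\tilde g$ is nilpotent. Put $\X=\tilde p_{\A'}\ZZ_\A$. Then $\X=(\tilde p_{\A'}\tilde p_\A)^n\ZZ_{\A'}$ for all $n\geq1$. So Proposition \ref{prop:fitting2}, with the two decompositions interchanged, gives $\ZZ_{\A'}=\X\bt\X_0$ and $\A'=F\X\bt\N$, where $\N=F\X_0$.

Put $\Y=\X_0\bt\ZZ_{\B'}$, so that $\ZZ=\X\bt\Y$ and $\C=F\X\bt F\Y$. We have $\tilde p_\A\X=\ZZ_\A$ and $|\X|\le|\ZZ_\A|$, so $\X$ is a complement of $\ZZ_\B$. Since $\ZZ_\A\subset\X\bt\ZZ_{\B'}$, the projections $p_\X$ and $p_\Y$ agree with $\tilde p_{\A'}$ and $\tilde p_{\B'}$ on subcategories of $\ZZ_\A$. Hence $\ZZ_\A\vee\Y=\ZZ$, and by dimensions $\Y$ is a complement of $\ZZ_\A$. Moreover $\tilde p_\A p_\Y=\tilde g$ is nilpotent on $\ZZ_\A$. Proposition \ref{prop:close} now gives $F\X\simeq\A$ and $\N\bt\B'=F\Y\simeq\B$.
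\end{proof}

For the quadratic factors we need a version of Witt cancellation for possibly degenerate forms. We recall the usual argument by reduction modulo the radical; compare \cite{QSS}.

\begin{Lem}\label{lem:witt}
Among $2$-trivial quadratic categories, $\Q_1\bt\Q\simeq\Q_2\bt\Q$ implies $\Q_1\simeq\Q_2$.
\end{Lem}
\begin{proof}
Each such category is the product of its $2$-primary part and its odd part. The $2$-primary parts are determined by their groups, so they cancel. The odd part is given by an abelian group $M$ of odd order with a form $b$. In the plain case $b$ is a symmetric tensor in $M\ot M$, and in the braided case it is a symmetric bicharacter. The Deligne product corresponds to the orthogonal sum.

Let $(M,b)$ belong to $\Q_1\bt\Q\simeq\Q_2\bt\Q$. The pairs $(a,a^\dagger)$ of endomorphisms of $M$ that are adjoint with respect to $b$ form a finite ring $\Lambda$ with involution, in which $2$ is invertible. Orthogonal summands of $M$ correspond to self-adjoint idempotents. The summands for $e$ and $e'$ are isometric if and only if $w^\dagger w=e$ and $ww^\dagger=e'$ for some $w\in e'\Lambda e$. We must show that this relation passes from $e,e'$ to $u=1-e$, $u'=1-e'$.

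Modulo the radical $J$, the ring $\Lambda$ is a product of matrix rings over finite fields of odd characteristic. On a factor stable under the involution, the claim is Witt's theorem. On a pair of interchanged factors, it is a comparison of ranks. So there is $w\in u'\Lambda u$ with $w^\dagger w\equiv u$ and $ww^\dagger\equiv u'$ modulo $J$. Replace $w$ by $w(w^\dagger w)^{-1/2}$, using the binomial series in $u\Lambda u$. Then $w^\dagger w=u$. So $ww^\dagger$ is an idempotent of $u'\Lambda u'$ congruent to $u'$, and hence equal to $u'$.
\end{proof}

\begin{Thm}\label{thm:main}
Let $k$ have characteristic zero. The following hold in both the plain and the braided case.
\begin{enumerate}
\item Every $2$-trivial finite tensor category is equivalent to a product $\Q\bt\PP_1\bt\dots\bt\PP_n$, with $\Q$ quadratic and the $\PP_i$ prime and not quadratic. The category $\Q$ is unique up to equivalence, and the $\PP_i$ are unique up to order and equivalence.
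\item If $\C$ and $\E$ are $2$-trivial, then $\C\bt\E\simeq\D\bt\E$ implies $\C\simeq\D$.
\end{enumerate}
\end{Thm}
\begin{proof}
For existence, factor into primes and collect the quadratic ones. Suppose that $\PP_1\bt\B\simeq\Q'\bt\PP_1'\bt\dots\bt\PP_m'$. Apply Proposition \ref{prop:euclid} repeatedly. Since $\PP_1$ is not a factor of $\Q'$, we find $j$ such that $\PP_1\simeq\PP_j'$, and such that $\B$ is equivalent to the product of $\Q'$ with the $\PP'_i$ for $i\neq j$. Induction on $n$ proves (1).

In (2), the category $\D$ is $2$-trivial, being a factor of $\C\bt\E$. By (1), $\C$ and $\D$ have the same non-quadratic prime factors, with multiplicities. Their quadratic factors are equivalent by (1) and Lemma \ref{lem:witt}.
\end{proof}

\begin{Expl}
The quadratic factors cannot be separated further. Let $p$ be an odd prime, let $x$ generate $H^2(\Z/p,\Z)$, and let $\epsilon$ be a non-square modulo $p$. The categories $\Vect_{\Z/p}^{x^2}$ and $\Vect_{\Z/p}^{\epsilon x^2}$ are inequivalent. Their Deligne squares are equivalent, because the forms $x^2+y^2$ and $\epsilon(x^2+y^2)$ are isometric. This is the plain counterpart of M\"uger's example.
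\end{Expl}

\begin{Expl}\label{ex:two}
Let $\mathcal S=\Vect_{\Z/2}^\omega$ with $\omega$ nontrivial, and let $\C$ be graded by $\Z/2$. The graph of this grading in $\C\bt\mathcal S$ is $\C^\omega$. It commutes with $\mathcal S$, because $\mathcal S$ admits a braiding. Hence
\[\C\bt\mathcal S\simeq\C^\omega\bt\mathcal S.\]
For $\C=\Vect_{S_3}$, graded by the sign, $\C$ and $\C^\omega$ are inequivalent, prime and not quadratic. So both parts of Theorem \ref{thm:main} fail without $2$-triviality.

For the braided case, let $\mathcal I$ be an Ising category with simple objects $\one,\psi,X$. The objects $X\bt\psi$ and $\psi\bt X$ generate the factors of a second braided decomposition of $\mathcal I\bt\mathcal I$. These factors are Ising categories in which the ribbon twist of the non-invertible simple object has the opposite sign. So they are not braided equivalent to $\mathcal I$.
\end{Expl}

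\begin{Rem}
The hypothesis of $2$-triviality enters Proposition \ref{prop:euclid} only through Step 3 of Proposition \ref{prop:close}. Without it, the plain case of Proposition \ref{prop:euclid} remains true after twisting $\A$ and $\B$ by cocycles on abelian $2$-groups.
\end{Rem}

\section{Application to Hopf algebras and their doubles}\label{sec:appl}

All Hopf algebras in this section are finite dimensional. Two of them are \emph{gauge equivalent} if one is isomorphic to a Drinfeld twist of the other. This holds if and only if their representation categories are tensor equivalent \cite{Sch}, \cite[Section 5.14]{EGNO}. Call $H\ne k$ \emph{gauge indecomposable} if it is not gauge equivalent to a tensor product of two nontrivial Hopf algebras. Every factor of $\Rep H$ has a fiber functor, so this means exactly that $\Rep H$ is prime. Theorem \ref{thm:twist}(2) therefore gives the following, in any characteristic.

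\begin{Cor}\label{cor:gauge}
Every Hopf algebra is gauge equivalent to a tensor product of gauge indecomposable Hopf algebras, and these are unique up to order and gauge equivalence. In particular, if $H\ot L$ is gauge equivalent to $K\ot L$, then $H$ is gauge equivalent to $K$.
\end{Cor}

Dually, the same holds for cocycle deformations, that is, for the equivalence relation given by bi-Galois objects \cite{Sch}.

Two finite tensor categories are Morita equivalent if and only if their centers are braided equivalent \cite[Theorem 8.12.3]{EGNO}. So the braided case of Theorem \ref{thm:main} gives a cancellation theorem for Morita equivalence.

\begin{Cor}\label{cor:morita}
Let $k$ have characteristic zero, and suppose that $Z(\C)$ and $Z(\E)$ have an odd number of invertible objects. If $\C\bt\E$ is Morita equivalent to $\D\bt\E$, then $\C$ is Morita equivalent to $\D$.
\end{Cor}

For a Hopf algebra $H$ with Drinfeld double $D(H)$, the number of invertible objects of $\Rep D(H)$ divides $(\dim H)^2$ by the Nichols-Zoeller theorem \cite{NZ}. So in characteristic zero, both Corollary \ref{cor:morita} and the braided case of Theorem \ref{thm:main} apply to the doubles of all odd dimensional Hopf algebras.

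\begin{Expl}
Let $G,H,K$ be finite groups, and let $k$ have characteristic zero. If $\Rep(G\times K)$ and $\Rep(H\times K)$ are tensor equivalent, then so are $\Rep G$ and $\Rep H$, by Corollary \ref{cor:gauge}. If the groups have odd order and $\Rep D(G\times K)$ is braided equivalent to $\Rep D(H\times K)$, then $\Rep D(G)$ is braided equivalent to $\Rep D(H)$. Moreover, for $G$ of odd order, all prime factorizations of the modular category $\Rep D(G)$ have the same non-pointed factors up to braided equivalence.
\end{Expl}

\begin{thebibliography}{DMNO}
\bibitem[BG]{BG} T. Basak and S. Gelaki, \emph{Exact factorizations and extensions of finite tensor categories}, arXiv:2202.07701.
\bibitem[Bu]{Bu} S. Burciu, \emph{On complements and the factorization problem of Hopf algebras}, Cent. Eur. J. Math. 9 (2011).
\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013).
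\bibitem[EM]{EM} C. Edie-Michell, \emph{Simple current auto-equivalences of modular tensor categories}, Proc. Amer. Math. Soc. 150 (2022).
\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.
\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Twisted Deligne products of semisimple tensor categories}, arXiv:2607.19560.
\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004).
\bibitem[FT]{FT} P. Ferguson and A. Turull, \emph{Algebraic decomposition of commutative association schemes}, J. Algebra 96 (1985).
\bibitem[Ge]{Ge} S. Gelaki, \emph{Exact factorizations and extensions of fusion categories}, J. Algebra 480 (2017).
\bibitem[GMN]{GMN} C. Goff, G. Mason and S.-H. Ng, \emph{Hopf automorphisms and twisted quantum doubles}, J. Algebra 312 (2007).
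\bibitem[Ha]{Ha} P. R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. 144 (1969).
\bibitem[KS]{KS} M. Keilberg and P. Schauenburg, \emph{On tensor factorizations of Hopf algebras}, Algebra Number Theory 10 (2016).
\bibitem[M1]{M1} M. M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. 87 (2003).
\bibitem[M2]{M2} M. M\"uger, \emph{Modular categories}, arXiv:1201.6593.
\bibitem[NZ]{NZ} W. D. Nichols and M. B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. 111 (1989).
\bibitem[Or]{Or} O. Ore, \emph{On the foundation of abstract algebra II}, Ann. of Math. 37 (1936).
\bibitem[QSS]{QSS} H.-G. Quebbemann, W. Scharlau and M. Schulte, \emph{Quadratic and Hermitian forms in additive and abelian categories}, J. Algebra 59 (1979).
\bibitem[Sch]{Sch} P. Schauenburg, \emph{Hopf bigalois extensions}, Comm. Algebra 24 (1996).
\end{thebibliography}
\end{document}
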